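\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\tw}{\operatorname{tw}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\twmax}{\operatorname{tw}_{\max}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{On the treewidth of graphs with given separation number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The separation number $\sn(G)$ is the least integer $a$ such that every subgraph of $G$ has a balanced separator with at most $a$ vertices. Dvo\v{r}\'ak and Norin proved that the treewidth of $G$ is at most $15\sn(G)$. We find the optimal form of this inequality: every graph satisfies $\tw(G)\le 4\sn(G)-2$, and equality is attained for every value of the separation number. We also consider separators that leave at most a fraction $\alpha$ of the vertices in each component. For all $\alpha\le\frac23$ we show that the optimal constant is $\frac{2-\alpha}{1-\alpha}$.
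\end{abstract}

\section{Introduction}

All graphs in this paper are finite, simple and non-empty. For $0<\alpha<1$, an \emph{$\alpha$-separator} of a graph $H$ is a set $X\subseteq V(H)$ such that no component of $H-X$ has more than $\alpha|V(H)|$ vertices. For a graph $G=(V,E)$ we put
$$
\sn_\alpha(G)=\max_H\ \min\{|X| : X \text{ is an $\alpha$-separator of } H\},
$$
where $H$ ranges over the subgraphs of $G$ or, equivalently, over its induced subgraphs. The value $\sn(G)=\sn_{2/3}(G)$ is the \emph{separation number} of $G$. The usual definition asks that the components of $H-X$ can be split into two groups, each with at most $\frac23|V(H)|$ vertices. This gives the same number: form the first group by adding components in order of decreasing size, until it holds at least a third of $V(H)$ or no component is left.

Small separators are the basis of divide-and-conquer methods on graphs, and they are closely tied to the treewidth $\tw(G)$; see the survey~\cite{HW}. Robertson and Seymour~\cite{RS} showed that $\sn(G)\le\tw(G)+1$. Their work also gives the converse bound $\tw(G)\le 4a$ under a stronger type of hypothesis, namely that every prescribed subset of $V$ can be split in a balanced way by deleting $a$ vertices from $G$. The separation number only provides separators that balance the whole vertex set of a subgraph, and applying them recursively loses a factor $\log|V|$~\cite{BGHK}. Dvo\v{r}\'ak and Norin~\cite{DN} removed this factor by proving that $\tw(G)\le15\sn(G)$. More recently, Houdrouge, Miraftab and Morin~\cite{HMM} gave a constructive proof with a larger constant. As far as we know, $15$ is the best constant in the literature. Complete graphs show that it cannot be replaced by a number smaller than~$3$.

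Our aim is to determine the optimal constant. For an integer $a\geq 1$, let $\twmax(a,\alpha)$ be the largest treewidth of a graph $G$ with $\sn_\alpha(G)\le a$. We obtain the exact value of $\twmax(a,\frac23)$ for every $a$, and the value of $\twmax(a,\alpha)$ up to an additive constant for every fixed $\alpha\le\frac23$. This includes $\alpha=\frac12$, the balance used for the separation profile of Benjamini, Schramm and Tim\'ar~\cite{BST}. The results are collected in Table~\ref{tab:results}.

\begin{table}[h!]
\renewcommand*\arraystretch{2}
\begin{center}
\begin{tabular}{|l|c|}
\hline
$\alpha=\frac23$ & $\twmax=4a-2$\\ \hline
$\alpha=\frac12$ & $3a-O(1)\le\twmax\le3a-2$\\ \hline
$0<\alpha\le\frac23$ & $\frac{2-\alpha}{1-\alpha}\,a-O(1)\le\twmax<\frac{2-\alpha}{1-\alpha}\,a-1$\\ \hline
$\frac23<\alpha<1$ & $\frac{2-\alpha}{1-\alpha}\,a-O(1)\le\twmax<\frac{1+1/e}{1-\alpha}\,a-1$\\ \hline
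\end{tabular}
\end{center}
\caption{Our bounds on $\twmax=\twmax(a,\alpha)$. The terms $O(1)$ depend only on $\alpha$.}
\label{tab:results}
\end{table}

The upper bounds start from the dual description of treewidth. Two vertex sets \emph{touch} if they intersect or are joined by an edge. A \emph{bramble} is a family of non-empty, connected and pairwise touching vertex sets. Its \emph{order} is the least size of a vertex set meeting all of its members.

\begin{theorem}[Seymour--Thomas~\cite{ST}]\label{thm:duality}
The maximum order of a bramble in a graph $G$ equals $\tw(G)+1$.
\end{theorem}

Given a bramble $\B$, we call a set $C\subseteq V$ \emph{big} if it contains a member of $\B$. We write $N(C)$ for the set of vertices outside $C$ that have a neighbour in $C$. For an integer $L\ge1$ we define the potential
$$
\varphi_L(C)=|C|+L\,|N(C)|.
$$
This potential gives weight $L$ to each vertex of $N(C)$, while our hypothesis concerns unweighted subgraphs. To simulate the weights we use an idea of Dvo\v{r}\'ak and Norin~\cite{DN}, also present in~\cite{HMM}: take a separator of a subgraph whose vertices are routed to a given set along paths of low congestion. The new point is that, after enlarging $C$ so as to minimize $\varphi_L$, the simulation loses nothing. This leads to the following statement, which we prove in Section~\ref{sec:step}.

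\begin{theorem}\label{thm:step}
Let $G$ be a graph with $\sn_\alpha(G)\le a$, let $\B$ be a bramble of order $k$ in $G$, and let $L\ge1$ be an integer. For every big set $C$ with $|N(C)|+a<k$ there is a big set $D$ such that
$$
|N(D)|\le|N(C)|+a\qquad\text{and}\qquad\varphi_L(D)\le\alpha\,\varphi_L(C)+aL.
$$
\end{theorem}

The entries of Table~\ref{tab:results} are then obtained as follows:
\begin{itemize}
\item For the upper bounds, in Section~\ref{sec:upper}, we iterate Theorem~\ref{thm:step}. If the treewidth were too large, a suitable choice of $L$ would allow the potential to decrease forever.
\item For the lower bounds, in Section~\ref{sec:lower}, we replace the edges of a complete graph by paths of rapidly increasing lengths. The order of the lengths is chosen so that every subgraph is easy to separate.
\end{itemize}

\section{Proof of Theorem~\ref{thm:step}}\label{sec:step}

We need two lemmas. The first records standard properties of brambles, and the second builds the subgraph that simulates the weights.

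\begin{lemma}\label{lem:big}
Let $\B$ be a bramble of order $k$ in $G$, and let $C$ be a big set.
\begin{itemize}
\item[(i)] We have $|C|+|N(C)|\ge k$.
\item[(ii)] If $X\subseteq V$ and $|N(C)\cup X|<k$, then the vertex set of some component of $G[C\setminus X]$ is big.
\end{itemize}
\end{lemma}

\begin{proof}
Every member of $\B$ touches a member contained in $C$, and so it meets $C\cup N(C)$. This proves~(i). In~(ii), some member $B$ of $\B$ avoids $N(C)\cup X$. Then $B$ meets $C$. As $B$ is connected and avoids $N(C)$, it is contained in $C$. Hence it lies in one component of $G[C\setminus X]$.
\end{proof}

\begin{lemma}\label{lem:routing}
Let $L\ge1$ be an integer and let $C\subseteq V$ satisfy $\varphi_L(C')\ge\varphi_L(C)$ for all $C'\supseteq C$. Put $S=N(C)$. Then there are a set $Y$ with $S\subseteq Y\subseteq V\setminus C$ and $|Y|=L|S|$, and paths $(P_y)_{y\in Y}$, possibly of length zero, such that:
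\begin{itemize}
\item[(i)] $P_y$ is a path in $G[Y]$ that starts at $y$ and ends in $S$.
\item[(ii)] Every vertex lies on at most $L$ of the paths.
\item[(iii)] Every vertex of $S$ is the last vertex of exactly $L$ of the paths, and lies on no other.
\end{itemize}
\end{lemma}

\begin{proof}
Build a network with a source, a sink, and two nodes $v^-,v^+$ for each $v\in V\setminus C$. For each such $v$, add an arc of capacity $1$ from the source to $v^-$ and an arc of capacity $L$ from $v^-$ to $v^+$. For each edge $uv$ of $G-C$, add arcs $u^+v^-$ and $v^+u^-$ of infinite capacity. For each $v\in S$, add an arc of infinite capacity from $v^+$ to the sink.

Consider a cut of finite capacity, and let $Z$ be the set of vertices $v$ whose arc $v^-v^+$ is in the cut. Let $W$ be the set of vertices that lie in a component of $G-C-Z$ meeting $S$. For each $v\in W$ the cut must contain the arc from the source to $v^-$. Its capacity is therefore at least $|W|+L|Z|$. Moreover $S\subseteq W\cup Z$ and $N(W)\subseteq C\cup Z$, so $N(C\cup W)\subseteq Z$. By hypothesis,
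$$
|C|+|W|+L|Z|\ \ge\ \varphi_L(C\cup W)\ \ge\ \varphi_L(C)\ =\ |C|+L|S|.
$$
Thus every cut has capacity at least $L|S|$.

By the max-flow min-cut theorem, there is an integral flow of value $L|S|$. Decomposing it, we get $L|S|$ paths in $G-C$ that have distinct first vertices, end in $S$, and satisfy~(ii). Choose such a family with minimum total length, and let $Y$ be its set of first vertices.

If one of the paths contained a vertex $z\notin Y$, we could replace it by its subpath starting at $z$ and reduce the total length. This proves~(i). Since $L|S|$ paths end in $S$, property~(ii) implies~(iii). Finally, (i) and~(iii) give $S\subseteq Y$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:step}.}
Let $C'$ minimize $\varphi_L$ among the supersets of $C$. Then $C'$ is big and $\varphi_L(C')\le\varphi_L(C)$. Since $|C'|\ge|C|$, we also have $|N(C')|\le|N(C)|$. It thus suffices to prove the theorem for $C'$, and we may assume that $C$ satisfies the hypothesis of Lemma~\ref{lem:routing}. Take $S$, $Y$ and the paths $P_y$ from that lemma.

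The graph $H=G[C\cup Y]$ has exactly $\varphi_L(C)$ vertices. Let $X$ be an $\alpha$-separator of $H$ with $|X|\le a$. By Lemma~\ref{lem:big}(ii), some component of $G[C\setminus X]$ has a big vertex set $D$. Let $K$ be the vertex set of the component of $H-X$ containing $D$. A vertex of $N(D)$ lies in $C\cup S$. If it is not in $X$, then it lies in $S$, and hence in $K$. Therefore
\begin{equation}\label{eq:boundary}
N(D)\subseteq(K\cap S)\cup\bigl(X\cap(C\cup S)\bigr),
\end{equation}
and in particular $|N(D)|\le|S|+a$.

Exactly $L|K\cap S|$ of the paths end in $K\cap S$. By Lemma~\ref{lem:routing}(iii), none of these meets $X\cap S$. By Lemma~\ref{lem:routing}(ii), at most $L|X\cap(Y\setminus S)|$ of them meet $X$. The others lie in $K$, and their first vertices are distinct vertices of $Y$. As $Y$ is disjoint from $D$, we get
\begin{equation}\label{eq:count}
|K|\ge|D|+L|K\cap S|-L|X\cap(Y\setminus S)|.
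\end{equation}
Combining~(\ref{eq:boundary}) and~(\ref{eq:count}),
$$
\varphi_L(D)\le|D|+L|K\cap S|+L|X\cap(C\cup S)|\le|K|+L|X|\le\alpha\,\varphi_L(C)+aL.
$$
\qed

\section{Upper bounds on $\twmax$}\label{sec:upper}

\subsection{Arbitrary balance}

\begin{theorem}\label{thm:upper}
Let $0<\alpha<1$, and let $c\ge1$ be a real number such that $i\alpha^i<c$ for all integers $i\ge1$. Then every graph $G$ with $\sn_\alpha(G)\le a$ satisfies
$$
\tw(G)+1<\left(\frac1{1-\alpha}+c\right)a.
$$
\end{theorem}

\begin{proof}
Note that $a\ge1$, because the empty set is not an $\alpha$-separator of a single vertex. Put $q=\frac a{1-\alpha}$ and $k=\tw(G)+1$, and suppose that $k\ge q+ca$. By Theorem~\ref{thm:duality}, we can fix a bramble of order $k$.

Call a set $C$ \emph{admissible} if it is big and $|N(C)|<q$. An admissible set satisfies $|N(C)|+a<k$, so Theorem~\ref{thm:step} applies to it. Define the \emph{excess} of a set $C$ by
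$$
\varepsilon_L(C)=\varphi_L(C)-qL=|C|+L\bigl(|N(C)|-q\bigr).
$$
Since $a=(1-\alpha)q$, the second inequality in Theorem~\ref{thm:step} reads
\begin{equation}\label{eq:contract}
\varepsilon_L(D)\le\alpha\,\varepsilon_L(C).
\end{equation}
By Lemma~\ref{lem:big}(i), every big set $C$ satisfies
\begin{equation}\label{eq:one}
\varepsilon_1(C)\ge k-q\ge ca>0.
\end{equation}
On the other hand, $V$ is admissible and $\varepsilon_L(V)\le0$ for large $L$. Hence there is an integer $L\ge1$ such that $\varepsilon_L$ is positive on all admissible sets, while $\varepsilon_{L+1}(C_0)\le0$ for some admissible set $C_0$. Fix $L$ and $C_0$, and put $d=q-|N(C_0)|>0$. Then $\varepsilon_L(C_0)=\varepsilon_{L+1}(C_0)+d\le d$.

We claim that for every $i\ge0$ there is an admissible set $C_i$ with
\begin{equation}\label{eq:sequence}
|N(C_i)|\le|N(C_0)|+ia\qquad\text{and}\qquad\varepsilon_L(C_i)\le\alpha^i d.
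\end{equation}
This holds for $i=0$. For $i\ge1$, apply Theorem~\ref{thm:step} to $C_{i-1}$. By~(\ref{eq:contract}), we get a big set $C_i$ satisfying~(\ref{eq:sequence}). Suppose that $C_i$ is not admissible, that is, $|N(C_i)|\ge q$. Then the first part of~(\ref{eq:sequence}) gives $d\le ia$, and the definition of the excess gives $\varepsilon_L(C_i)\ge\varepsilon_1(C_i)$. Together with~(\ref{eq:one}), this yields
$$
ca\le\varepsilon_L(C_i)\le\alpha^id\le i\alpha^ia<ca,
$$
which is impossible. The claim follows.

By the choice of $L$, the numbers $\varepsilon_L(C_i)$ are positive, and by~(\ref{eq:sequence}) they tend to zero. But $V$ has only finitely many subsets, a contradiction.
\end{proof}

\begin{corollary}\label{cor:large}
For $\frac23<\alpha<1$, we have $\twmax(a,\alpha)<\frac{1+1/e}{1-\alpha}\,a-1$.
\end{corollary}

\begin{proof}
Take $c=\frac1{e(1-\alpha)}$ in Theorem~\ref{thm:upper}. Then $c>\frac3e>1$, and $i\alpha^i\le\frac1{e\ln(1/\alpha)}<c$ for all $i\geq 1$.
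\end{proof}

\subsection{Balance at most $2/3$}

\begin{corollary}\label{cor:upper}
For $0<\alpha\le\frac23$, we have $\twmax(a,\alpha)<\frac{2-\alpha}{1-\alpha}\,a-1$. In particular, every graph $G$ satisfies
$$
\tw(G)\le4\sn(G)-2\qquad\text{and}\qquad\tw(G)\le3\sn_{1/2}(G)-2.
$$
\end{corollary}

\begin{proof}
The sequence $i(2/3)^i$ starts with $\frac23,\frac89,\frac89$ and decreases afterwards. We can therefore take $c=1$ in Theorem~\ref{thm:upper}. The two special cases follow because the treewidth is an integer.
\end{proof}

\section{Lower bounds on $\twmax$}\label{sec:lower}

\subsection{The construction}\label{subsec:construction}

For positive integers $p,r,\Lambda$ we define a graph $G(p,r,\Lambda)$ as follows. Start with the complete graph on $P\cup R$, where $P$ and $R$ are disjoint, $|P|=p$ and $|R|=r$. We call these the \emph{branch vertices}. List the edges as $e_1,e_2,\ldots$, so that all edges with an end in $P$ come before all edges with both ends in $R$. Replace each $e_i$ by a path whose set $T_i$ of internal vertices has size
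$$
|T_i|=\Lambda\bigl(p+r+|T_1|+\cdots+|T_{i-1}|\bigr).
$$
The resulting graph has a $K_{p+r}$ minor, so its treewidth is at least $p+r-1$.

Let $H$ be an induced subgraph of $G(p,r,\Lambda)$ with $n$ vertices. We say that $e_i$ is \emph{complete} if $H$ contains $T_i$ and both ends of $e_i$. If no edge is complete, then $H$ is a forest. Otherwise, let $e_j=uv$ be the last complete edge, and put
$$
Z=V(H)\cap(P\cup R\cup T_1\cup\cdots\cup T_{j-1}).
$$
The components of $H-Z$ are paths, which we call \emph{segments}. Each segment is contained in some $T_i$ with $i\ge j$, and $T_j$ itself is a segment. The following properties hold:
\begin{itemize}
\item[(a)] $|Z|\le|T_j|/\Lambda\le n/\Lambda$.
\item[(b)] The neighbours of $T_j$ in $H$ are $u$ and $v$. Every other segment has at most one neighbour in $H$, which is a branch vertex. Indeed, a second neighbour would give a complete edge after $e_j$.
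\item[(c)] If $e_j$ has an end in $P$, then so does every complete edge. Hence $H-P$ is a forest in which each component has at most one branch vertex.
\item[(d)] If $u,v\in R$, then every $e_i$ with $i\ge j$ has both ends in $R$. Hence all neighbours of segments lie in $R$.
\end{itemize}
A set $X$ of branch vertices \emph{detaches} a segment if it contains all neighbours of that segment in $H$. The segment is then a component of $H-X$. When such a set is used as a separator, its vertices outside $H$ are ignored.

In the situation of~(d), we assign each segment other than $T_j$ to its neighbour, or to $u$ if it has none. For $x\in R$, we let $w(x)$ be the total size of the segments assigned to $x$. These segments are detached by every set of branch vertices containing $x$.

We will also use the following standard fact.

\begin{lemma}\label{lem:forest}
In a forest with at most $n$ vertices, one can delete fewer than $1/\alpha$ vertices so that every remaining component has at most $\alpha n$ vertices.
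\end{lemma}

\begin{proof}
Root each tree. As long as some tree has more than $\alpha n$ vertices, choose in it a deepest vertex whose subtree has more than $\alpha n$ vertices. Delete this vertex and set the rest of its subtree aside. The components set aside have at most $\alpha n$ vertices each, and every step uses up more than $\alpha n$ vertices.
\end{proof}

\subsection{Balance $2/3$}

\begin{theorem}\label{thm:exact}
For every integer $a\ge1$ there is a graph $G$ with $\sn(G)=a$ and $\tw(G)=4a-2$. Consequently, $\twmax(a,\frac23)=4a-2$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:upper}, it suffices to find $G$ with $\sn(G)\le a$ and $\tw(G)\ge4a-2$. For $a=1$ we take the triangle. For $a\ge2$ we take $G=G(a,3a-1,9a)$, whose treewidth is at least $4a-2$.

Let $H$ be an induced subgraph of $G$ with $n$ vertices. We need a $\frac23$-separator of $H$ with at most $a$ vertices. If $H$ is a forest, Lemma~\ref{lem:forest} provides one. So assume that some edge is complete, and use the notation of Section~\ref{subsec:construction}.

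Suppose that some segment has at least $n/3$ vertices. Take a subpath of it with $\lceil n/3\rceil$ vertices and delete the ends of this subpath. Each remaining component lies either inside or outside the subpath, and so has at most $2n/3$ vertices. Since $a\ge2$, we are done in this case.

We may thus assume that every segment has fewer than $n/3$ vertices. It is then enough to find at most $a$ branch vertices that detach segments of total size at least $n/3$, since they form a $\frac23$-separator. There are two cases.

\medskip
\noindent\textit{Case 1:} $e_j$ has an end in $P$.
If $P$ is a $\frac23$-separator, we are done. Otherwise, let $K$ be a component of $H-P$ with more than $2n/3$ vertices. A component without branch vertices is a segment or is contained in $Z$, and so is smaller than this. By~(c), $K$ therefore has exactly one branch vertex $x$. The vertices of $K$ outside $Z$ form a union of segments, all adjacent to $x$.

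If $T_j$ is one of these segments, then $x\in\{u,v\}$ and we put $X=\{u,v\}$. Otherwise we put $X=\{x\}$. By~(b), $X$ detaches all segments in $K$. By~(a), their total size exceeds $\frac{2n}3-\frac n{9a}>\frac n3$.

\medskip
\noindent\textit{Case 2:} $u,v\in R$.
The segments other than $T_j$ have total size $n-|Z|-|T_j|>n/3$. As $|R|<3a$, some $z\in R$ satisfies
$$
w(z)>\frac n{9a}\ge|Z|.
$$
Partition $R$ into sets $X_1,X_2,X_3'$ of sizes $a,a,a-1$, in such a way that $u,v\in X_1$ and $z\notin X_3'$. Put $X_3=X_3'\cup\{z\}$, so that $X_1,X_2,X_3$ have $a$ vertices each.

Every segment is detached by at least one of these three sets, and the segments assigned to $z$ are detached by at least two of them. The total sizes detached by $X_1$, $X_2$ and $X_3$ therefore add up to at least $n-|Z|+w(z)\ge n$. Hence one of the three sets detaches segments of total size at least $n/3$.
\end{proof}

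\subsection{Arbitrary balance}

\begin{theorem}\label{thm:lower}
For every fixed $0<\alpha<1$, we have $\twmax(a,\alpha)\ge\frac{2-\alpha}{1-\alpha}\,a-O(1)$.
\end{theorem}

\begin{proof}
We may assume that $p=a-3-\lfloor1/\alpha\rfloor$ is positive. Put $r=\lfloor p/(1-\alpha)\rfloor$, take an integer $\Lambda\ge\max\{r,1/\alpha\}$, and let $G=G(p,r,\Lambda)$. Then
$$
\tw(G)\ge p+r-1=\frac{2-\alpha}{1-\alpha}\,a-O(1).
$$
It remains to show that every induced subgraph $H$ of $G$, say with $n$ vertices, has an $\alpha$-separator with at most $a$ vertices. If $H-P$ is a forest, we take $P$ together with the vertices given by Lemma~\ref{lem:forest}. Otherwise, by~(c), the last complete edge $uv$ has both ends in $R$.

Let $X$ consist of $u$, $v$ and the $\min\{r,p+1\}$ vertices of $R$ with the largest values of $w$. Let $U$ be the union of $Z$ and the segments not detached by $X$. If $r\le p+1$, then $U=Z$ and $|U|\le\alpha n$ by~(a). If $r>p+1$, then
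$$
|U|\le\frac nr+\frac{r-p-1}{r}\,n=\left(1-\frac pr\right)n\le\alpha n.
$$
Every component of $H-X$ is contained in $U$ or is a detached segment. Applying Lemma~\ref{lem:forest} to the union of the detached segments, we obtain an $\alpha$-separator with at most $p+3+\lfloor1/\alpha\rfloor=a$ vertices.
\end{proof}

\section{Concluding remarks}

We have shown that the largest treewidth of a graph with separation number $a$ is exactly $4a-2$. Thus the constant $4$, known under the hypothesis that every vertex subset can be split in a balanced way, remains valid when only the vertex sets of subgraphs can be split, and it is then best possible.

For $\alpha$ close to $1$ our bounds do not match, and their ratio approaches $1+1/e$. The constant $c$ in Theorem~\ref{thm:upper} has to exceed $1$ there because $L$ must be an integer. We do not know whether this loss is real.

The extremal graphs in Theorem~\ref{thm:exact} have $2^{\Theta(a^2\log a)}$ vertices. It is natural to ask whether the constant $4$ can also be approached by graphs whose order is polynomial in $a$.

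\end{document}
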